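# On Gluing Arbitrary Free-Field Correlators to Amplitudes in AdS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We glue the connected Wick contractions of $n\ge3$ primaries of a free scalar CFT in $d\ge3$ into AdS contact diagrams, all generated by one explicit formula. The composite operators may have any length, twist and Young symmetry. For $n=3$ the vertex is a polynomial, which gives the cubic couplings of the full spectrum of free vector and matrix models in closed form. For $n\geq4$ it is an infinite derivative expansion, and we prove that its diagrams sum absolutely to the correlator. For the scalar four-point function of the vector model, the exponential growth rate of our couplings is the smallest possible.

## 1 Introduction

Free large-$N$ theories are expected to be dual to higher-spin gravity or to tensionless strings in AdS [1]. Their correlators are sums of Wick contractions, so one may try to convert them directly into bulk amplitudes. Gopakumar proposed to do this by a change of Schwinger parameters, called gluing [2]. He carried it out for three scalar operators. He also related the parameters of higher-point graphs to the moduli of punctured surfaces, leaving open the AdS form of the integrand [3]. Lal then glued $\langle J_0J_0J_s\rangle$ in the $U(N)$ vector model, using embedding space [4].

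More is known by other methods. Sleight and Taronna found all cubic couplings of the vector model by matching Witten diagrams to correlators [5]. They also inverted the map from cubic couplings to conformal structures for totally symmetric fields [6]; see [7] for an approach through weight-shifting operators. These inversions take the structure constants of the CFT as input.

Beyond three points, the scalar quartic vertex was reconstructed in spectral form [8]. The corresponding Mellin amplitude is not an ordinary function [9], and the vertex is non-local [10]. All $n$-point current correlators follow from star-product traces [11], from a worldline model [12], and from a non-local bulk rewriting of the bilocal action [13]. A formulation with cubic vertices and bulk worldlines is partly complete [14].

In this paper we carry out the gluing for arbitrary primaries and arbitrary $n$. We obtain two results that, to our knowledge, are new.

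1. A closed formula for the cubic vertex of any three composite primaries, including mixed-symmetry and higher-twist ones. Its only input is the graph and the polynomials that define the operators. The vertices of [4] and [5] are special cases.
2. An explicit, absolutely convergent expansion of every connected $n$-point graph, of any genus, in local contact diagrams.

The second result describes the total on-shell amplitude. It does not separate exchanges from irreducible vertices, and it does not evade [10].

Section 2 brings a Wick graph to glued form, and Section 3 identifies that form with AdS amplitudes. The appendices contain an algebraic identity, a check of normalizations, and the properties of the propagators.

We work in Euclidean signature. Boundary points are null vectors $P(x)=\big(\frac{1+x^2}{2},x,\frac{1-x^2}2\big)$, with $P_{ij}=-2P_i\cdot P_j=x_{ij}^2>0$. The bulk is the locus $X^2=-1$, $X^0>0$. The symbol $[\cdots]_0$ means that all vectors $X,U$ are set to zero after differentiation, and $(x)_k$ is the rising factorial.

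### 1.1 The Free CFT and its Primaries

Let $d\geq3$ and $\delta=(d-2)/2$. The scalars $\varphi$ carry arbitrary internal indices and contract to $x^{-2\delta}$ times an invariant tensor. A normal-ordered primary with $L\ge2$ fields and $s$ derivatives is a sum over index structures of terms

$$
f(\partial_{x_1},\dots,\partial_{x_L})\,\varphi(x_1)\cdots\varphi(x_L)\big|_{x_a=x}. \tag{1}
$$

Its dimension is $\Delta=\tau+s$, where $\tau=L\delta$. By the equation of motion, $f(k_1,\dots,k_L)$ can be taken harmonic in each $k_a$. The condition of being primary then reads

$$
\sum_a\big(\delta+k_a\cdot\partial_{k_a}\big)\frac{\partial f}{\partial k_a^\mu}=0 . \tag{2}
$$

The operator lies in an irreducible representation of $O(d)$, realized on traceless tensors of rank $q\le s$. The polynomial $f$ depends linearly and covariantly on a polarization tensor $Z$ of this type.

Condition (2) is invariant under $GL(d)$ acting on the index $\mu$. It therefore holds for each component in the decomposition $f=\sum_\lambda f_\lambda$ by Young diagrams $\lambda$ of $GL(d)$ with $s$ boxes. We define

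$$
\tilde f=\sum_\lambda\frac{f_\lambda}{\kappa_\lambda},\qquad
\kappa_\lambda=(\Delta)_s\prod_{\text{rows }\alpha}\frac{\Delta-\alpha}{\Delta-\alpha+\lambda_\alpha}. \tag{3}
$$

Here $\kappa_\lambda>0$, because $\alpha\le s<\Delta$. For a single row, $\kappa=(\Delta-1)_s$.

A connected correlator is a finite sum over connected graphs $\mathcal G$ of an index factor times the Wick contraction $F_{\mathcal G}$ of operators (1). Each of the $E$ edges $e$ joins a leg $a$ of an operator $i$ to a leg $b$ of a different operator $j$. We write $P_e=P_{ij}$. It suffices to glue a single $F_{\mathcal G}$.

## 2 The CFT Correlators

For an operator at $P$, define

$$
\ell(X)=-2P\cdot X,\qquad \zeta^\mu(X)=2X\cdot\partial^\mu P,\qquad
\xi^\mu(X,U)=\ell(X)\zeta^\mu(U)-\zeta^\mu(X)\ell(U),
$$

and, with one vector $U_a$ for each leg,

$$
\psi(X,U)=\tilde f\big(\xi(X,U_1),\dots,\xi(X,U_L)\big)\,e^{-\ell(X)} . \tag{4}
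$$

Write $\partial_i=\partial/\partial X_i$, and $\mathcal D_a=\partial_i+\partial/\partial U_a$ for a leg $a$ of operator $i$. We shall show that

$$
F_{\mathcal G}=\frac1{\Gamma(\delta)^E}\int d\omega(c)\int\prod_{i=1}^n\frac{d\rho_i}{\rho_i}\rho_i^{\tau_i}
\Big[\mathcal I\,\exp\Big(\tfrac12\sum_e c_e\,\mathcal D_a\cdot\mathcal D_b\Big)\prod_i\psi_i(\rho_iX_i,\rho_iU)\Big]_0 . \tag{5}
$$

The moduli $c_e$, their measure $d\omega$, and the insertion $\mathcal I$ are defined in Section 2.3.

### 2.1 Schwinger Parameters in Embedding Space

Attach a vector $X_a$ to each leg. A propagator can be written as

$$
\frac1{P_{ij}^{\delta}}=\frac1{\Gamma(\delta)}\int_0^\infty dm\,m^{\delta-1}\Big[e^{\frac m2\partial_{X_a}\cdot\partial_{X_b}}\,e^{2P_i\cdot X_a}e^{2P_j\cdot X_b}\Big]_0 .
$$

Now $2P(x+y)\cdot X_a=-\ell_a+y\cdot\zeta_a+\text{const}\times y^2$, where $\ell_a=\ell(X_a)$ and $\zeta_a=\zeta(X_a)$. A harmonic polynomial in $\partial_y$, evaluated at $y=0$, does not see the $y^2$ term. Hence

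$$
F_{\mathcal G}=\frac1{\Gamma(\delta)^E}\int\prod_e dm_e\,m_e^{\delta-1}
\Big[\exp\Big(\tfrac12\sum_em_e\,\partial_{X_a}\cdot\partial_{X_b}\Big)\prod_i f_i(\zeta_a)\prod_ae^{-\ell_a}\Big]_0 . \tag{6}
$$

The bracket is a polynomial in $m$ times $\exp(-\sum_e m_eP_e)$.

### 2.2 One Position for Each Operator

Inside the bracket, the Euler operator $\mathcal N_a=X_a\cdot\partial_{X_a}$ acts as $m_e\partial_{m_e}$, where $e$ is the edge containing $a$. Since $\delta>0$, we can integrate by parts in $m_e$ without boundary terms. Thus (6) is unchanged if we add to any $f_i$ a term

$$
(\delta+\mathcal N_a-\ell_a)\,g, \tag{7}
$$

with $g$ a polynomial in the variables $\ell_a,\zeta_a$ of that operator. We write $\simeq$ for equality modulo such terms.

Appendix A proves that (2) implies

$$
f(\zeta_1,\dots,\zeta_L)\simeq\tilde f\big(\xi(X,X_1),\dots,\xi(X,X_L)\big),\qquad X=\sum_aX_a . \tag{8}
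$$

Each operator in (6) may therefore be replaced by $\psi(X,U)$, evaluated at $X=\sum_aX_a$ and $U_a=X_a$. The chain rule turns $\partial_{X_a}$ into $\mathcal D_a$, and so

$$
F_{\mathcal G}=\frac1{\Gamma(\delta)^E}\int\prod_e dm_e\,m_e^{\delta_e-1}
\Big[\mathcal I\exp\Big(\tfrac12\sum_em_e\,\mathcal D_a\cdot\mathcal D_b\Big)\prod_i\psi_i(X_i,U)\Big]_0 , \tag{9}
$$

where for the moment $\delta_e=\delta$ and $\mathcal I=1$.

### 2.3 Separating the Moduli

We wish to substitute $m_e=c_e\rho_i\rho_j$. For a bipartite graph, such as the box, this substitution has a zero mode. In that case, choose two vertices $j,k$ of the same colour and join them by an auxiliary edge $0$. On this edge set $\mathcal D_a\cdot\mathcal D_b=\partial_j\cdot\partial_k$, and take

$$
\delta_0=1,\qquad \mathcal I=-\tfrac12\,\partial_j\cdot\partial_k .
$$

Equation (9) still holds, because the new integral is $\int_0^\infty dm_0\,(-\partial_{m_0})$ of an exponentially decaying function. Sums over $e$ now include the auxiliary edge, while $E$ still counts the original edges.

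The resulting graph is connected and has an odd cycle. Its incidence matrix $B$, with $B_{ie}=1$ if $e$ ends on $i$ and zero otherwise, thus has rank $n$. Choose any positive edge weights $c^\circ$, put $p=Bc^\circ$, and define the polytope

$$
\mathcal C=\{c_e>0:\ Bc=p\}.
$$

Let $c_{ij}$ be the sum of $c_e$ over the edges joining $i$ and $j$. We require

$$
c_{ij}\le1\quad\text{on }\mathcal C, \tag{10}
$$

which can always be arranged by scaling $c^\circ$.

Every positive $m$ has a unique factorization $m_e=c_e\rho_i\rho_j$ with $c\in\mathcal C$. This is a version of matrix scaling [15]. To prove it, put $\rho_i=e^{y_i}$ and consider

$$
\sum_e\Big(m_e\,e^{-(B^Ty)_e}+c_e^\circ\,(B^Ty)_e\Big).
$$

This function of $y$ is strictly convex and tends to infinity at large $y$, since $B^T$ is injective. Its unique critical point is the solution of $Bc=p$, and its Hessian there is $Q=B\,\mathrm{diag}(c)\,B^T$.

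We may therefore insert $1=\int d^ny\,\det Q\;\delta^{(n)}(Bc-p)$ into (9) and change variables from $m$ to $c$. The measure on the moduli is

$$
d\omega(c)=\det Q\;\delta^{(n)}(Bc-p)\prod_ec_e^{\delta_e-1}dc_e . \tag{11}
$$

Finally, rescale $X_i$ and the vectors $U_a$ of operator $i$ by $\rho_i$. This removes $\rho_i\rho_j$ from the exponent, and $\mathcal I$ absorbs the factor $\rho_j\rho_k$ of the auxiliary edge. The result is (5).

## 3 The AdS Amplitude in Embedding Space

The $\rho_i$ in (5) are the Schwinger parameters of the bulk fields

$$
\Phi_i(X,U)=\int_0^\infty\frac{d\rho}\rho\,\rho^{\tau_i}\,\psi_i(\rho X,\rho U). \tag{12}
$$

Appendix C shows that $\Phi_i$ is obtained from the standard bulk to boundary propagator of operator $i$ by an explicit covariant differential operator of order at most $s_i-q_i$. For $q_i=s_i$ it is just that propagator, with its indices distributed among the $U_a$.

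A polynomial $V$ in the scalar products of $\partial_i$ and $\partial_{U_a}$ is then a local vertex, in the ambient notation of [16]. Its contact diagram is

$$
W[V]=\int_{\rm AdS}dX\;V\prod_i\Phi_i(X_i,U)\Big|_{X_i=X,\;U=0}. \tag{13}
$$

As usual for spinning or extremal diagrams, (13) needs a prescription. We insert (12) and integrate first over $X$, then over the common scale of the $\rho_i$, and last over their ratios. For large equal $\tau_i$ the order is immaterial, so this amounts to analytic continuation in the $\tau_i$, with the parameter $\nu$ below continued along with them.

Define

$$
\nu=\frac{\sum_i\tau_i-d}2,\qquad
\mathcal A(c)=\frac12\sum_ec_e\,\mathcal D_a\cdot\mathcal D_b-\frac12\sum_{i<j}\partial_i\cdot\partial_j ,
$$

and

$$
\boxed{\;V_M=\frac{\pi^{-d/2}}{\Gamma(\delta)^E}\int d\omega(c)\;\frac1{\Gamma(\nu+\mathcal M)}\;\mathcal I\;e^{-\frac14\sum_i\partial_i^2}\;\frac{\mathcal A(c)^M}{M!}\;} \tag{14}
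$$

Here $\mathcal M$ multiplies each monomial by half its total degree in $\partial_i$ and $\partial_{U_a}$. The exponential truncates when acting on the $\Phi_i$, and equals $1$ if all $q_i=s_i$ (Appendix C).

**Theorem.** *Let $\mathcal G$ be a connected Wick graph of $n\ge3$ primaries (1) at distinct points. Each $V_M$ is a local vertex with finite coefficients, and*

$$
F_{\mathcal G}=\sum_{M=0}^\infty W[V_M],\qquad \sum_{M=0}^\infty\big|W[V_M]\big|<\infty . \tag{15}
$$

*For $n=3$ and $p=(2,2,2)$, only the terms with $M\le s_1+s_2+s_3$ contribute.*

One case must be read by continuation in $d$, namely the triangle of three $\varphi^2$ operators in $d=3$. There a zero of the coupling cancels a pole of the integral, as is familiar from [5]. In all other cases $\nu+\mathcal M>0$ on every term that contributes. Indeed, $\nu=E\delta-d/2\ge d-3$, and a contributing term has $2\mathcal M\ge\sum_i s_i$.

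We prove the theorem in the next three subsections.

### 3.1 The Bulk Integral

For future timelike $K$, integration in Poincaré coordinates gives the standard formula [17]

$$
\int_{\rm AdS}dX\,e^{2K\cdot X}=\pi^{d/2}\int_0^\infty\frac{dt}{t^{d/2+1}}\,e^{-t+K^2/t}.
$$

Note that $e^{K^2/t}=[e^{\partial_X^2/4t}e^{2K\cdot X}]_0$. By differentiating in $K$, the formula extends in this form to any polynomial in $X$ times $e^{2K\cdot X}$.

Apply it to (13), with $K=\sum_i\rho_iP_i$ and $V$ homogeneous of degree $2\mathcal M$. Rescale $X,U$ by $t^{-1/2}$ and $\rho_i$ by $t^{1/2}$. All dependence on $t$ then collects into $t^{\nu+\mathcal M-1}e^{-t}$, and

$$
W[V]=\pi^{d/2}\,\Gamma(\nu+\mathcal M)\int\prod_i\frac{d\rho_i}{\rho_i}\rho_i^{\tau_i}
\Big[e^{\frac14(\sum_i\partial_i)^2}\,V\prod_i\psi_i(\rho_iX_i,\rho_iU)\Big]_0 . \tag{16}
$$

This step holds at fixed ratios of the $\rho_i$, so the homogeneous parts of $V_M$ can be recombined before the last integration. The Gamma function and the terms $\partial_i^2$ then cancel against those in (14). What remains in the bracket is $\mathcal I\,e^{\frac12\sum_{i<j}\partial_i\cdot\partial_j}\mathcal A^M/M!$.

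### 3.2 Summing the Diagrams

For independent variables $m_e$ and $r_{ij}$, set

$$
I(m,r)=\Big[\mathcal I\exp\Big(\tfrac12\sum_em_e\mathcal D_a\cdot\mathcal D_b+\tfrac12\sum_{i<j}r_{ij}\,\partial_i\cdot\partial_j\Big)\prod_i\psi_i(X_i,U)\Big]_0 .
$$

Moving the factors $e^{-\ell}$ to the left shifts $\partial_i$ by $2P_i$. Apart from a constant in the exponent, this leaves derivatives acting on polynomials. Hence

$$
I(m,r)=H(m,r)\,e^{-u-v},\qquad u=\sum_em_eP_e,\qquad v=\sum_{i<j}r_{ij}P_{ij},
$$

with $H$ a polynomial.

Now use (16) and undo the change of variables of Section 2.3. Writing $[z^M]$ for a Taylor coefficient at $z=0$, we find

$$
W[V_M]=\frac1{\Gamma(\delta)^E}\int\prod_edm_e\,m_e^{\delta_e-1}\;[z^M]\,I\big(zm,(1-z)r\big),\qquad r_{ij}=\rho_i\rho_j . \tag{17}
$$

Here $r$ is a function of $m$, homogeneous of degree one, and (10) gives $u\le v$.

Each Taylor coefficient in (17) is a polynomial in $m,r$ times $e^{-v}$. Every monomial is bounded by a constant times $e^{-u/2}$, so the integrals converge absolutely. This justifies exchanging the $c$ and $\rho$ integrations. Since $\int\prod_e dm_e\,m_e^{\delta_e-1}e^{-v}$ is finite and factorizes into a $c$ integral and a $\rho$ integral, $d\omega$ has finite mass. The coefficients of $V_M$ are thus finite.

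Formally, the sum over $M$ sets $z=1$ in (17), which gives (9). To justify this, we first integrate over the scale of $m$. Put $m=y\hat m$ with $u(\hat m)=1$, and define

$$
v=v(\hat m)\geq1,\qquad w=1-\frac1v,\qquad g(z)=\frac{1-w}{1-wz},\qquad \sigma=\sum_e\delta_e .
$$

Let $H_{kl}$ be the part of $H$ of degree $k$ in $m$ and $l$ in $r$, evaluated at $\hat m$. For $|z|<1$ its $y$ integral converges, commutes with $[z^M]$, and equals

$$
\Gamma(\sigma+k+l)\,\frac{H_{kl}\,z^k(1-z)^l}{\big(z+(1-z)v\big)^{\sigma+k+l}}
=\Gamma(\sigma+k+l)\,\frac{H_{kl}}{v^l}\;z^k\,g^{\sigma+k}\,(1-zg)^l . \tag{18}
$$

The ratio $H_{kl}/v^l$ is bounded, because $\hat m$ is bounded and $r_{ij}\le v/P_{ij}$.

Let $\|\cdot\|$ denote the sum of the absolute values of the Taylor coefficients in $z$. This norm is submultiplicative. A positive power of $g$ has non-negative coefficients and equals $1$ at $z=1$. Therefore

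$$
\big\|z^k\,g^{\sigma+k}(1-zg)^l\big\|\le2^l,
$$

uniformly in $\hat m$.

There are finitely many pairs $(k,l)$, and the measure $\prod_e\hat m_e^{\delta_e-1}$ on the simplex $u=1$ is finite. So $\sum_M|W[V_M]|<\infty$, and Fubini's theorem lets us sum over $M$ under the $\hat m$ integral. At $z=1$ only the terms with $l=0$ survive in (18), and these are the $y$ integral of $I(m,0)$. Comparison with (9) proves (15).

### 3.3 The Cubic Vertex

Let $n=3$. All three pairs of operators are joined, possibly with the help of the auxiliary edge. The choice $p=(2,2,2)$ forces $c_{12}=c_{23}=c_{31}=1$, so (10) holds. The terms $\partial_i\cdot\partial_j$ in $\mathcal A$ cancel, and we are left with

$$
\begin{aligned}
\mathcal A&=\frac12\sum_{e\ne0}c_e\big(\partial_{U_a}\cdot\partial_j+\partial_{U_b}\cdot\partial_i+\partial_{U_a}\cdot\partial_{U_b}\big),\\
d\omega&=2\prod_{i<j}\delta(c_{ij}-1)\prod_ec_e^{\delta_e-1}dc_e .
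\end{aligned} \tag{19}
$$

Every term of $\mathcal A$ contains a $U$ derivative, and $\Phi_i$ has degree $s_i$ in $U$. The series therefore stops at $M=s_1+s_2+s_3$. This completes the proof of the theorem. $\square$

The moduli integrals in (19) are of Dirichlet type. A bundle of parallel edges with insertion $\prod_e c_e^{k_e}$ gives

$$
\frac{\prod_e\Gamma(\delta+k_e)}{\Gamma\big(\sum_e(\delta+k_e)\big)} .
$$

Equations (14) and (19) thus express the cubic vertex as a finite sum with explicit coefficients. In a matrix model, summing over the planar contractions of three single-trace primaries gives their cubic coupling at leading order in $1/N$.

### 3.4 The Vector Model at All Multiplicities

Up to normalization, the current $J_s$ is (1) with fields $\varphi^*,\varphi$ and

$$
f^{(s)}=\sum_{j=0}^s\frac{(-1)^j\,(\mathsf z\cdot k_1)^j(\mathsf z\cdot k_2)^{s-j}}{j!\,(s-j)!\,\Gamma(\delta+j)\,\Gamma(\delta+s-j)},\qquad \mathsf z^2=0 .
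$$

For $\langle J_0J_0J_s\rangle$, (19) replaces $U_1,U_2$ by derivatives of the two scalars. The spin-$s$ field then couples to the bulk current built from $f^{(s)}$, which is the vertex of [4].

For general spins there is a shorter form. Section 2.2 uses $\psi$ only at $X=U_1+U_2$, where $\xi(X,U_1)=-\xi(X,U_2)$. We may make this substitution in (4) and keep a single vector $U=U_2$. Vandermonde's identity gives

$$
f^{(s)}(-k,k)=\frac{(\Delta-1)_s}{s!\,\Gamma(\delta+s)^2}\,(\mathsf z\cdot k)^s .
$$

Consequently

$$
\Phi=\frac{2^s\,\Gamma(2\delta+2s)}{\Gamma(\delta+s)^2}\,\Pi_s,\qquad
\Pi_s=\frac{\big(\tfrac12\mathsf z\cdot\xi(X,U)\big)^s}{s!\,\ell^{\Delta+s}},
$$

where $\Pi_s$ is the transverse traceless spin-$s$ propagator.

The connected correlator is $N$ times a sum over oriented polygons. Take the one in which $\varphi$ of operator $i$ contracts with $\varphi^*$ of operator $i+1$. Put

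$$
S=\sum_is_i,\qquad Y_i=\partial_{U_i}\cdot\partial_{i+1},\qquad \gamma_s=\frac{\Gamma(2\delta+2s)}{s!\,\Gamma(\delta)\,\Gamma(\delta+s)^2}.
$$

Acting on $\prod_i\Pi_{s_i}$, the vertex (14) becomes

$$
V=\frac{\prod_i\gamma_{s_i}}{\pi^{d/2}}\int d\omega\;\mathcal I\,\prod_i\big(c_{i,i+1}Y_i\big)^{s_i}
\sum_{M\ge0}\frac{\big(-\frac12\sum_{i<j}(1-c_{ij})\,\partial_i\cdot\partial_j\big)^M}{M!\;\Gamma(\nu+S+M+\varepsilon)} . \tag{20}
$$

The data depend on the parity of $n$.

- **Odd $n$.** Take all $p_i=2$. Then $c_{i,i+1}=1$, $\int d\omega=2$, $\mathcal I=1$ and $\varepsilon=0$.
- **Even $n$.** Add the edge $(13)$, so that $\mathcal I=-\frac12\partial_1\cdot\partial_3$ and $\varepsilon=1$. Take $p_1=p_3=2$ and all other $p_i=1$. Then $c_{13}=1$, and $c_{i,i+1}$ alternates between $x$ and $1-x$, with
$$
d\omega=n\,[x(1-x)]^{n\delta/2-1}dx,\qquad 0<x<1 .
$$

All other $c_{ij}$ vanish. To obtain the last Jacobian, trade $\log m_{n1}$ for the alternating sum of the $\log m_{i,i+1}$, which equals $\frac n2\log\frac x{1-x}$. The remaining $n$ edges have incidence determinant $\pm2$.

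For $n=3$, (20) is proportional to $Y_1^{s_1}Y_2^{s_2}Y_3^{s_3}/\Gamma(d-3+S)$. Appendix B checks that it agrees with [5], including the normalization.

### 3.5 The Box and the Growth of its Couplings

Let $D_{\Delta_1\Delta_2\Delta_3\Delta_4}=\int dX\prod_i(-2P_i\cdot X)^{-\Delta_i}$. For four scalars, (20) gives a series of positive terms,

$$
\frac{\pi^{d/2}\,\Gamma(\delta)^4}{4\,(P_{12}P_{23}P_{34}P_{41})^\delta}
=\sum_{k}\frac{\mathrm B(2\delta+k_{12}+k_{34},\,2\delta+k_{14}+k_{23})}{\Gamma(\nu+|k|)}
\prod_{i<j}\frac{P_{ij}^{k_{ij}}}{k_{ij}!}\prod_i\Gamma(\Delta_i)\;D_{\Delta_1\Delta_2\Delta_3\Delta_4}. \tag{21}
$$

The sum runs over integers $k_{ij}\ge0$ with $k_{13}=1$. Here $|k|=\sum_{i<j}k_{ij}$, $\Delta_i=2\delta+\sum_jk_{ij}$, and $\mathrm B$ is Euler's Beta function.

The growth rate of these couplings cannot be lowered. Write a general quartic vertex for $J_0$ as

$$
\sum_k\frac{b_k}{\Gamma(\nu+|k|)}\prod_{i<j}\frac{(-\frac12\partial_i\cdot\partial_j)^{k_{ij}}}{k_{ij}!}.
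$$

In (21) the $b_k$ are bounded. Suppose instead that $|b_k|\le C\theta^{|k|}$ for some $\theta<1$. By (16), the amplitude is then bounded by a constant times

$$
\int\prod_id\rho_i\,\rho_i^{2\delta-1}\,e^{-(1-\theta)\sum_{i<j}\rho_i\rho_jP_{ij}}\;\propto\;D_{2\delta,2\delta,2\delta,2\delta}.
$$

This function grows only logarithmically as $x_{12}\to0$ [18]. The connected correlator, a sum of positive boxes, grows as $|x_{12}|^{-2\delta}$. No such vertex can reproduce it.

## 4 Conclusions

The Schwinger parameters of a free scalar graph split into one parameter per operator and a point of a polytope. The former build the bulk to boundary propagators, and the integral over the polytope gives the couplings. The primary condition enters the gluing only through (8), which is why one formula covers all spins and twists.

After parallel edges are merged, a maximal skeleton graph of genus $g$ has $6g-6+3n$ edges. The constraints $Bc=p$ leave $6g-6+2n$ moduli, the dimension of the moduli space of surfaces with $n$ punctures. This matches the counting in [3], although we have not constructed a worldsheet theory.

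The vertices are on-shell, and for $n\geq4$ they depend on the choice of $p$ and of the auxiliary edge, while the sum (15) does not. We have not shown that they are gauge invariant order by order in $M$. Nor have we subtracted the exchange diagrams, which would require control of the sum over exchanged spins. Free fermions and gauge fields also remain to be treated.

## Appendix A: An Identity for Primary Polynomials

We prove (8). Put $\ell=\sum_a\ell_a$ and $\zeta=\sum_a\zeta_a$, so that $\xi(X,X_a)=\ell\zeta_a-\zeta\ell_a$. We must show that

$$
f_\lambda(\ell\zeta_a-\zeta\ell_a)\simeq\kappa_\lambda\,f_\lambda(\zeta_a).
$$

Both this substitution and the relation $\simeq$ commute with $GL(d)$, so it suffices to treat a highest weight vector $f$ of weight $\lambda$.

With $\partial_{a\alpha}=\partial/\partial\zeta_a^\alpha$, define

$$
R_\alpha=\sum_a\ell_a\partial_{a\alpha},\qquad
T_{\beta\alpha}=\sum_a\zeta_a^\beta\partial_{a\alpha},\qquad
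K_\alpha=\sum_a(\delta+\mathcal N_a)\partial_{a\alpha}.
$$

Then $K_\alpha f=0$, $T_{\alpha\alpha}f=\lambda_\alpha f$, and $T_{\beta\alpha}f=0$ for $\beta<\alpha$. We also have

$$
[K_\alpha,R_\beta]=0,\qquad [T_{\beta\alpha},R_\gamma]=-\delta_{\beta\gamma}R_\alpha .
$$

For a multi-index $k$, let $g_k=\zeta^kR^kf/k!$, with all derivatives placed to the right. It is homogeneous of degree $s+|k|$.

Summing (7) over $a$ gives $\ell g\simeq(\tau+\deg g)\,g$ for homogeneous $g$. Taylor's formula therefore yields

$$
f(\ell\zeta_a-\zeta\ell_a)=\sum_k(-1)^{|k|}\ell^{s-|k|}g_k\simeq(\Delta)_s\sum_k\frac{(-1)^{|k|}g_k}{(\Delta)_{|k|}} . \tag{22}
$$

Next, if $K_\alpha g=0$ and $h$ is a polynomial in $\zeta$, then (7) gives

$$
h\,R_\alpha g\simeq\sum_a(\delta+\mathcal N_a)\big(h\,\partial_{a\alpha}g\big)=\sum_\beta\frac{\partial h}{\partial\zeta^\beta}\,T_{\beta\alpha}\,g .
$$

Let $\alpha$ be the last index with $k_\alpha>0$, and let $1_\alpha$ be the corresponding unit multi-index. Taking $h=\zeta^k$ and $g=R^{k-1_\alpha}f$, we obtain

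$$
g_k\simeq(\lambda_\alpha-k_\alpha+1)\,g_{k-1_\alpha}-\sum_{\beta<\alpha}k_\beta\,g_{k-1_\beta}. \tag{23}
$$

Fix $\alpha$. Let $G_j$ be the sum of $g_k$ over all $k$ with $|k|=j$ and $k_\beta=0$ for $\beta>\alpha$. Let $C_j$ be the part of this sum with $k_\alpha\ge1$. Summing (23) over the terms of $C_{j+1}$ gives

$$
C_{j+1}\simeq\sum_{k\in G_j}(\lambda_\alpha-k_\alpha)\,g_k-\sum_{k\in C_j}(j-k_\alpha+\alpha-1)\,g_k
=\lambda_\alpha G_j-(j+\alpha-1)\,C_j . \tag{24}
$$

Define $S_\alpha=\sum_j(-1)^jG_j/(\Delta)_j$. Then $S_0=f$ and $S_\alpha-S_{\alpha-1}=\sum_j(-1)^jC_j/(\Delta)_j$. Multiply (24) by $(-1)^j/(\Delta)_j$ and sum over $j$, using $C_0=0$. This gives

$$
\lambda_\alpha S_\alpha\simeq(\alpha-\Delta)(S_\alpha-S_{\alpha-1}),\qquad\text{that is,}\qquad
S_\alpha\simeq\frac{\Delta-\alpha}{\Delta-\alpha+\lambda_\alpha}\,S_{\alpha-1}.
$$

Iterating over the rows of $\lambda$ and inserting the result in (22) gives $\kappa_\lambda f$, as required.

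## Appendix B: Normalized Cubic Couplings of the Currents

We compare (20) with [5], for even spins in the real $O(N)$ model. The two-point coefficient of $J_s$ is $2Nn_s$, with $n_s$ as computed in [4]. An operator of unit norm corresponds to the propagator $\sqrt{\mathsf C_s}\,\Pi_s$ of a canonically normalized field [19]. These constants are

$$
n_s=\frac{2^s\,(2\delta+s-1)_s}{s!\,\Gamma(\delta)^2\,\Gamma(\delta+s)^2},\qquad
\mathsf C_s=\frac{(2\delta+2s-1)\,\Gamma(2\delta+s-1)}{2\pi^{d/2}\,\Gamma(\delta+s)} .
$$

The duplication formula gives

$$
\frac{\gamma_s^2}{n_s\mathsf C_s}=\pi^{\frac{d-1}2}\,2^{d-2+s}\,\frac{\Gamma(s+\frac{d-1}2)}{s!}.
$$

The three-point function consists of $8N$ equal triangles. The coefficient of $Y_1^{s_1}Y_2^{s_2}Y_3^{s_3}$ is therefore

$$
\frac{8N}{(2N)^{3/2}}\,\frac{2\pi^{-d/2}}{\Gamma(d-3+S)}\prod_i\frac{\gamma_{s_i}}{\sqrt{n_{s_i}\mathsf C_{s_i}}}
=\frac{\pi^{\frac{d-3}4}\,2^{\frac{3d-1+S}2}}{\sqrt N\,\Gamma(d-3+S)}\prod_i\sqrt{\frac{\Gamma(s_i+\frac{d-1}2)}{s_i!}} .
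$$

This is equation (1.12) of [5].

## Appendix C: Propagators in Embedding Space

Define $\hat P=P/(P\cdot X)$ and the frame $\epsilon_\mu=\partial_\mu P-(X\cdot\partial_\mu P)\hat P$. The frame is orthonormal and orthogonal to $X$ and $P$, and $\xi^\mu=2\ell\,\epsilon^\mu\cdot U$. The standard bulk to boundary propagator [19, 20] is

$$
\Pi_{A_1\dots A_q}=\ell^{-\Delta}Z^{\mu_1\dots\mu_q}\epsilon_{\mu_1A_1}\cdots\epsilon_{\mu_qA_q},
$$

while (12) evaluates to

$$
\Phi=2^s\,\Gamma(\Delta+s)\,\ell^{-\Delta}\,\tilde f(\epsilon\cdot U_1,\dots,\epsilon\cdot U_L).
$$

The polynomial $\tilde f$ is $O(d)$-covariant and $Z$ is traceless. By the first fundamental theorem of invariant theory, $\tilde f$ is a sum of terms $Z(k_{a_1},\dots,k_{a_q})$ multiplied by $(s-q)/2$ scalar products $k_a\cdot k_b$.

In $\Phi$, the first factor becomes $\Pi(U_{a_1},\dots,U_{a_q})$. Each scalar product becomes a contraction of $U_a$ and $U_b$ with

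$$
\sum_\mu\epsilon_{\mu A}\epsilon_{\mu B}=\eta_{AB}-\hat P_AX_B-X_A\hat P_B+X^2\hat P_A\hat P_B .
$$

It remains to express $\Pi\otimes\hat P^{\otimes k}$, for $q+k\le s$, through derivatives of $\Pi$.

Direct differentiation gives

$$
\partial_B\ell^{-\Delta}=-\Delta\,\ell^{-\Delta}\hat P_B,\qquad
\partial_B\epsilon_{\mu A}=-\hat P_A\epsilon_{\mu B},\qquad
\partial_B\hat P_A=-\hat P_A\hat P_B .
$$

Let $\mathcal J_l$ be the Jucys–Murphy element, the sum of the transpositions of index $l$ with each earlier index. The three rules combine to

$$
\partial^{\otimes k}\,\Pi=(-1)^k\prod_{l=q+1}^{q+k}(\Delta+\mathcal J_l)\;\big(\Pi\otimes\hat P^{\otimes k}\big). \tag{25}
$$

The eigenvalues of $\mathcal J_l$ have modulus at most $l-1<\Delta$, so each factor in (25) is invertible. This expresses $\Phi$ as a covariant differential operator of order at most $s-q$ acting on $\Pi$. Ambient derivatives of a homogeneous tangent tensor reduce to finitely many AdS covariant derivatives [16], so the vertices (14) are local in the usual sense.

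All traces of $\Pi\otimes\hat P^{\otimes k}$ vanish. Equation (25) then shows that $\Pi$ is harmonic and transverse, and hence $\partial_X^2\Phi=0$ when $q=s$.

For general $q$, note that $P\cdot\partial_X$ annihilates $\ell$ and $\zeta^\mu$. So $\partial_X^2$ acts only on the polynomial factor in (4), and is nilpotent on $\psi$ and $\Phi$. The exponential in (14) therefore truncates.
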